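\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\PP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\dBM}{{\rm d_\mathcal{BM}}}

\begin{document}

\title[Optimal stability for unconditional convex bodies]
{Asymptotically optimal stability of the reverse Blaschke-Santal\'o inequality for unconditional convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Zvavitch proved that an unconditional convex body in $\R^n$ whose volume product is $1+\eps$ times that of the cube is within Banach-Mazur distance $1+c(n)\eps$ of a Hanner polytope, provided that $\eps$ is small. We remove the restriction on $\eps$ and find the best constant $c(n)$ up to a factor which tends to $1$ exponentially fast. It is asymptotic to the Moon-Moser number, the largest product of positive integers with sum $n$, and so is of order $3^{n/3}$. We also show that the stability constant is only polynomial in $n$ if closeness is measured by the volume of the symmetric difference.
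\end{abstract}

\maketitle

\section{Introduction}

We write $\ip{x,y}$ for the inner product in $\R^n$, $e_1,\dots,e_n$ for the standard basis, and $|A|$ for the volume of a set $A$ in its own dimension (or its cardinality, if $A$ is finite). A convex body $K\subset\R^n$ is {\it symmetric} if $K=-K$, and {\it unconditional} if it is invariant under all changes of signs of the coordinates. The {\it polar} and the {\it volume product} of a symmetric convex body are
$$
K^\circ=\{y:\ip{x,y}\le1\text{ for all }x\in K\}\qquad\text{and}\qquad \PP(K)=|K||K^\circ|.
$$
The volume product does not change under polarity or under invertible linear maps. A natural way to compare bodies is therefore the {\it Banach-Mazur distance}
$$
\dBM(K,L)=\min\{d\ge1: L\subset TK\subset dL\text{ for some }T\in{\rm GL}(n)\}.
$$

Mahler's conjecture, or the reverse Blaschke-Santal\'o inequality, is the assertion that $\PP(K)\ge\PP(B_\infty^n)=4^n/n!$, where $B_\infty^n=[-1,1]^n$. In other words, the {\it deficit}
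$$
\eps(K)=\frac{\PP(K)}{\PP(B_\infty^n)}-1
$$
is nonnegative. The deficit vanishes for {\it Hanner polytopes}, the bodies built from symmetric segments by repeated $\ell_1$ and $\ell_\infty$ sums. For unconditional bodies the inequality is due to Saint Raymond \cite{SR} (see also \cite{Me,BLR}), and Meyer \cite{Me} and Reisner \cite{R87} showed that there are no other equality cases. Iriyeh and Shibata \cite{IS} settled dimension three. A recent preprint of OpenAI \cite{OA} proves the inequality, with its equality cases, for all symmetric bodies.

Stability estimates were obtained in the plane \cite{BMMR}, in dimension three \cite{FHMRZ}, for zonoids \cite{BH}, near the cube \cite{NPRZ}, and near every Hanner polytope \cite{Ki}. The closest result to ours is that of Kim and Zvavitch \cite[Theorem 1]{KZ}: if $K$ is unconditional and $\eps(K)$ is small enough, then
\begin{equation}\label{eq:KZ}
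\dBM(K,H)\le1+c(n)\eps(K)
\end{equation}
for some Hanner polytope $H$. Neither $c(n)$ nor the admissible range of $\eps(K)$ is computed there. The proof is an induction in which the deficit is multiplied by the dimension at every step. By compactness, \cite{OA} and \cite{Ki} together extend \eqref{eq:KZ} to all symmetric bodies, but this gives no information on the constant.

The purpose of this paper is to determine the constant in the theorem of Kim and Zvavitch. Let $M_n$ be the largest product of positive integers with sum $n$. For $n\ge2$ it equals
$$
3^{n/3},\qquad 4\cdot3^{(n-4)/3},\qquad 2\cdot3^{(n-2)/3}
$$
when $n\equiv0,1,2\pmod 3$, respectively, so $0.9\cdot3^{n/3}\le M_n\le3^{n/3}$. By a theorem of Moon and Moser \cite{MM}, $M_n$ is also the largest number of maximal independent sets in a graph with $n$ vertices. Throughout, $C$ and $c$ are positive absolute constants whose values may change from line to line.

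\begin{theorem}\label{th:BM}
For every unconditional convex body $K\subset\R^n$ there is a Hanner polytope $H\subset\R^n$ such that
$$
\dBM(K,H)\le1+(1+Ce^{-cn})\,M_n\,\eps(K).
$$
For $n\ge4$, the coefficient of $\eps(K)$ cannot be replaced by any number smaller than $M_n$, even if only bodies with arbitrarily small deficit are considered.
\end{theorem}

The exponential growth is caused by perturbations which affect an exponentially small part of the volume. In Section 2 we show that it disappears when the distance is measured by volume. Let $B_1^n=(B_\infty^n)^\circ$. Every unconditional body has a diagonal image lying between $B_1^n$ and $B_\infty^n$.

\begin{theorem}\label{th:vol}
Let $K$ be an unconditional convex body with $B_1^n\subset K\subset B_\infty^n$. Then there is an unconditional Hanner polytope $H$ such that
$$
|K\triangle H|\le Cn^9\eps(K)\,|K\cup H|\qquad\text{and}\qquad|K^\circ\triangle H^\circ|\le Cn^9\eps(K)\,|K^\circ\cup H^\circ|.
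$$
\end{theorem}

Theorem \ref{th:BM} is proved in Section 3. We use the points introduced by Meyer \cite{Me}, the correspondence between Hanner polytopes and graphs due to Reisner \cite{R91}, and the way an induced path is excluded in \cite{KZ}. Iterating Meyer's construction gives a family of simplices of equal volume, similar to the flag simplices in \cite{NPRZ,Ki}, and an exact formula for the deficit. The main new step is to recognize the vertices of $H$ in this formula as outputs of the random greedy algorithm for independent sets. This takes a bounded number of steps, so there is no induction on the dimension in which errors could accumulate.

We have not tried to optimize the exponent $9$. The method depends on the coordinate hyperplanes, and we do not determine the best constant in \eqref{eq:KZ} for arbitrary symmetric bodies.

\section{Stability in volume for unconditional convex bodies}

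Let $K$ be unconditional, with $B_1^n\subset K\subset B_\infty^n$ and $n\ge2$, and put $\eps=\eps(K)$. Denote the norms with unit balls $K$, $K^\circ$, $B_1^n$ by $\|\cdot\|$, $\|\cdot\|_*$, $\|\cdot\|_1$. The first two are increasing in each coordinate on $\R^n_+$ and are at most $\|\cdot\|_1$. For $S\subset[n]=\{1,\dots,n\}$, let $\R^S$ be the corresponding coordinate subspace, $\R^S_+$ its positive orthant, $x|_S$ the projection of $x$ onto $\R^S$, and $\one_S=\sum_{i\in S}e_i$. The bodies $K\cap\R^S$ and $K^\circ\cap\R^S$ are polar to each other in $\R^S$, and we denote their deficit by $\eps_S$. Every statement below has a {\it dual}, obtained by exchanging $K$ and $K^\circ$.

Put $A(\varnothing)=B(\varnothing)=1$ and, for $S\neq\varnothing$,
$$
A(S)=\int_{\R_+^S}e^{-\|z\|}\,dz,\qquad B(S)=\int_{\R_+^S}e^{-\|z\|_*}\,dz.
$$
Since $A(S)=|S|!\,|K\cap\R^S_+|$, and similarly for $B(S)$, we have $A(S)B(S)=|S|!\,(1+\eps_S)$. Meyer's points are
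$$
a(S)=\sum_{i\in S}\frac{A(S\setminus\{i\})}{A(S)}\,e_i,\qquad b(S)=\sum_{i\in S}\frac{B(S\setminus\{i\})}{B(S)}\,e_i.
$$
Note that $a(\{i\})=b(\{i\})=e_i$. Let $\mu_S$ be the probability measure on $\R^S_+$ with density $e^{-\|z\|}/A(S)$, and let $U_S$ be the gradient of the restriction of $\|\cdot\|$ to $\R^S$. For almost every $z\in\R_+^S$ we have $U_S(z)\in K^\circ\cap\R^S_+$ and $\ip{U_S(z),z}=\|z\|$. Integrating the partial derivatives of $e^{-\|z\|}$ gives
\begin{equation}\label{eq:mean}
a(S)=\int U_S\,d\mu_S.
\end{equation}
Hence $a(S)\in K^\circ$ and, dually, $b(S)\in K$.

Let $m=|S|$, let $\sigma=(\sigma_1,\dots,\sigma_m)$ be a uniformly random ordering of $S$, and put $S_k=\{\sigma_1,\dots,\sigma_k\}$. Let $\xi_1,\dots,\xi_m$ be independent exponential random variables of mean $1$, independent of $\sigma$. Define
$$
X_S=\sum_{k=1}^m\xi_k\,b(S_k),\qquad g_S=\sum_{k=1}^m\xi_k-\|X_S\|\ge0.
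$$
Our first lemma expresses the deficit in terms of $g_S$.

\begin{lemma}\label{lm:identity}
For every measurable $f\ge0$,
\begin{equation}\label{eq:identity}
\E\big[e^{g_S}f(X_S)\big]=(1+\eps_S)\int f\,d\mu_S.
\end{equation}
In particular $\E e^{g_S}=1+\eps_S$ and $\E g_S\le\eps_S$. Moreover:
\begin{enumerate}
\item[(i)] $\big|\E f(X_S)-\int f\,d\mu_S\big|\le\eps_S$ whenever $0\le f\le1$;
\item[(ii)] $\E\,\eps_{S_k}\le\eps_S$ for each $k$;
\item[(iii)] $\E\big(1-\ip{U_S(X_S),b(S_k)}\big)\le\eps_S$ for each $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $z\in\R^S_+$, subtract the largest multiple of $b(S)$ which keeps all coordinates nonnegative. One coordinate becomes zero, and we repeat the procedure with the remaining ones. This shows that the $m!$ cones generated by $b(S_1),\dots,b(S_m)$ tile $\R^S_+$ up to null sets. For fixed $\sigma$ the map $\xi\mapsto X_S$ is triangular, with Jacobian $\prod_kB(S_{k-1})/B(S_k)=1/B(S)$. So the left side of \eqref{eq:identity} equals
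$$
\frac{B(S)}{m!}\int_{\R^S_+}f(z)e^{-\|z\|}\,dz,
$$
as required. Since $g_S\ge0$, applying \eqref{eq:identity} to $f$ and to $1-f$ gives (i).

By the triangle inequality, $g_S\ge\sum_{l\le k}\xi_l-\|\sum_{l\le k}\xi_lb(S_l)\|$. Conditionally on $S_k=T$, the right side has the law of $g_T$. Taking expectations of the exponentials gives (ii).

Finally, $1-\ip{U_S(X_S),b(S_k)}=\partial g_S/\partial\xi_k$ almost surely. Integration by parts in $\xi_k$ shows that its expectation is $\E g_S-\E\big(g_S|_{\xi_k=0}\big)\le\eps_S$.
\end{proof}

The next lemma provides the supporting functionals that we shall need.

\begin{lemma}\label{lm:functionals}
Let $i\in S\subset[n]$, $x\in K\cap\R^n_+$ and $\eta=1-\ip{x,a(S)}$.
\begin{enumerate}
\item[(i)] There is $y\in K^\circ\cap\R^S_+$ with
$$(1-\ip{x,y})+(1-y_i)\le n(\eta+2\eps_S).$$
\item[(ii)] If $j\notin S$ and $S'=S\cup\{j\}$, there is $y\in K^\circ\cap\R^{S'}_+$ with
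$$(1-\ip{x|_S,y})+(1-y_i)+(1-\ip{b(S'),y})\le Cn(\eta+\eps_S+n\eps_{S'}).$$
\end{enumerate}
All the terms on the left sides are nonnegative.
\end{lemma}

\begin{proof}
Write $X=X_S$ and $U=U_S(X)$. By \eqref{eq:mean} and Lemma \ref{lm:identity}(i),(iii),
\begin{equation}\label{eq:two}
\E(1-\ip{x,U})\le\eta+\eps_S,\qquad\E(1-U_{\sigma_1})\le\eps_S.
\end{equation}
The event $\{\sigma_1=i\}$ has probability at least $1/n$, so $y=\E(U\mid\sigma_1=i)$ satisfies (i).

For (ii), consider the function $f(z)=\|z\|+1-\|z+b(S')\|$ on $\R^S_+$, which takes values in $[0,1]$. In the random construction for $S'$, condition on the event that $j$ comes last and the last exponential variable is at least $1$. This event has probability at least $1/(en)$. On it, the sum $Z$ of the first $|S|$ terms of $X_{S'}$ has the law of $X$, and $g_{S'}\ge f(Z)$ by the triangle inequality. Hence $\E f(X)\le en\eps_{S'}$.

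Put $w=x|_S+e_i$. Since $\|w\|\le2$, we have $e^{-\|z\|}\le e^2e^{-\|z+w\|}$. Using Lemma \ref{lm:identity}(i) twice, we obtain
\begin{equation}\label{eq:shift}
\E f(X+w)\le\eps_S+e^2\int f\,d\mu_S\le\eps_S+e^2(\eps_S+en\eps_{S'}).
\end{equation}
On the other hand,
\begin{align*}
\|w+b(S')\|&\ge\|X+w+b(S')\|-\|X\|\\
&=\|X+w\|-\|X\|+1-f(X+w)\ge\ip{w,U}+1-f(X+w).
\end{align*}
Thus $3-\|w+b(S')\|\le(1-\ip{x,U})+(1-U_i)+f(X+w)$. Average over the event $\{\sigma_1=i\}$ and use \eqref{eq:two} and \eqref{eq:shift}. Any $y\in K^\circ\cap\R^{S'}_+$ with $\ip{w+b(S'),y}=\|w+b(S')\|$ then satisfies (ii).
\end{proof}

We now recall how Hanner polytopes are described by graphs; see \cite{R91,KZ}. A {\it cograph} is a graph with no induced path on four vertices. Induced subgraphs and complements of cographs are cographs. By Seinsche's theorem \cite{Se}, if a cograph has at least two vertices, then it or its complement is disconnected. So a cograph $G$ on $[n]$ is described by a binary tree of subsets of $[n]$, which we call {\it nodes}. The root is $[n]$ and the leaves are the singletons. Every other node, as well as the root, is the disjoint union of its two children, between which $G$ has either all edges (a {\it join node}) or no edges (a {\it union node}). A vertex outside a node is adjacent either to all of its elements or to none of them.

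Start from the segments $[-e_i,e_i]$ and take $\ell_1$ sums at join nodes and $\ell_\infty$ sums at union nodes. The result is a Hanner polytope $H=H(G)$. Its vertices are the vectors $\one_I$ with arbitrary changes of signs, where $I$ is a maximal independent set of $G$. The polar $H^\circ$ corresponds to the complement of $G$, and its vertices come in the same way from the maximal cliques $Q$ of $G$. In dual statements, $G$ is replaced by its complement.

For an ordering $\sigma$ of $[n]$, the {\it greedy independent set} $I(\sigma)$ is obtained by going through $\sigma_1,\dots,\sigma_n$ and accepting each vertex that has no accepted neighbor. It is a maximal independent set. Induction on the tree gives the following description.
\begin{equation}\label{eq:greedy}
\parbox{0.85\textwidth}{A vertex $j$ belongs to $I(\sigma)$ if and only if, for every join node $N$ containing $j$, the earliest element of $N$ lies in the same child of $N$ as $j$.}
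\end{equation}
The {\it greedy clique} $Q(\sigma)$ is the greedy independent set of the complement.

\begin{lemma}\label{lm:graph}
If $\eps\le10^{-3}n^{-4}$ and $\delta=30n^2\eps$, then there is a cograph $G$ on $[n]$ such that, for $i\ne j$,
\begin{equation}\label{eq:pairs}
\|e_i+e_j\|_*\le1+\delta\ \text{ if $ij$ is an edge},\qquad\|e_i+e_j\|\le1+\delta\ \text{ otherwise}.
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{lm:identity}(ii) gives $\eps_S\le\binom n{|S|}\eps$ for all $S$. Let $S=\{i,j\}$, $A=A(S)$, $B=B(S)$ and $\eta=4\eps_S$. Then $1\le A,B\le2$ and $AB\ge2$. Since $a(S)=\one_S/A$ and $b(S)=\one_S/B$, we have $\|\one_S\|_*\le A$ and $\|\one_S\|\le B$.

Add the two inequalities of Lemma \ref{lm:identity}(iii) and condition on $\sigma_1=i$. This gives $u\in K^\circ\cap\R^S_+$ with $u_i\ge1-\eta$ and $u_i+u_j\ge(1-\eta)B$, so that $u_j\ge B-1-2\eta$. Dually, there is $v\in K\cap\R^S_+$ with $v_i\ge1-\eta$ and $v_j\ge A-1-2\eta$. As $u_jv_j\le1-u_iv_i\le2\eta$, we get
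$$
(A-1)(B-1)\le u_jv_j+4\eta\le6\eta.
$$
But $\max(A,B)\ge\sqrt2$, so $\min(A,B)\le1+15\eta\le1+\delta$. Thus \eqref{eq:pairs} holds if we declare $ij$ to be an edge exactly when $\|e_i+e_j\|_*\le1+\delta$.

Suppose that $G$ has an induced path, say on $S=\{1,2,3,4\}$ with edges $12$, $23$, $34$. We argue as in \cite{KZ}. The polytope
$$
W=\{x\in\R^S:|x_k|+|x_{k+1}|\le1,\ k=1,2,3\}
$$
has volume $10/3$, and its vertices are $\pm e_1\pm e_3$, $\pm e_1\pm e_4$ and $\pm e_2\pm e_4$. By \eqref{eq:pairs}, $K\cap\R^S$ contains $W/(1+\delta)$. The complement of the path is again a path, so $K^\circ\cap\R^S$ contains a congruent copy of $W/(1+\delta)$. Since $n\ge4$, we have $\delta<0.002$, and
$$
1+\eps_S\ge(1+\delta)^{-8}\,\frac{(10/3)^2}{32/3}=(1+\delta)^{-8}\,\frac{25}{24}>1.02.
$$
This contradicts $\eps_S\le\binom n4\eps<10^{-3}$.
\end{proof}

From now on $\sigma$, $S_k$ and $\xi_k$ refer to the set $[n]$ unless stated otherwise. Let
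$$
Y=\sum_{k=1}^n\xi_k\,a(S_k)
$$
be the dual of $X_{[n]}$, and let $V\in K\cap\R^n_+$ be the gradient of $\|\cdot\|_*$ at $Y$. The following estimate is the key to both theorems.

\begin{lemma}\label{lm:greedy}
If a cograph $G$ satisfies \eqref{eq:pairs} for some $\delta\ge0$, then
$$
\E\|V-\one_{I(\sigma)}\|_1\le Cn^6(\delta+n^2\eps).
$$
\end{lemma}

\begin{proof}
Put
$$
R=\delta+\sum_{k=1}^n\Big(1-\ip{V,a(S_k)}+\eps_{S_k}+\sum_{j\notin S_k}\eps_{S_k\cup\{j\}}\Big).
$$
By Lemma \ref{lm:identity}(ii) and the dual of Lemma \ref{lm:identity}(iii), $\E R\le\delta+3n^2\eps$. It is therefore enough to prove that
\begin{equation}\label{eq:coordinates}
V_j\le Cn^4R\quad\text{for }j\notin I(\sigma),\qquad1-V_j\le Cn^5R\quad\text{for }j\in I(\sigma).
\end{equation}

Let $j\notin I(\sigma)$. By \eqref{eq:greedy} there is a join node $N\ni j$ whose earliest element $i=\sigma_l$ is not in the child containing $j$. Put $S=S_l$ and $S'=S\cup\{j\}$. Then $i$ is adjacent to $j$, and $S\cap N=\{i\}$. In particular, $i$ and $j$ have the same neighbors in $S\setminus\{i\}$. Lemma \ref{lm:functionals}(ii) gives $y\in K^\circ\cap\R^{S'}_+$ with
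$$
(1-\ip{V|_S,y})+(1-y_i)+(1-\ip{b(S'),y})\le Cn^2R.
$$
The dual of Lemma \ref{lm:functionals}(i), applied to $y$ and $j\in S'$, gives $v\in K\cap\R^{S'}_+$ with
$$
(1-\ip{v,y})+(1-v_j)\le Cn^3R.
$$
Consider $k\in S$. If $k$ is adjacent to $j$, then $v_k\le\delta+1-v_j$ by \eqref{eq:pairs}. Otherwise $k\neq i$ and $k$ is not adjacent to $i$, so $y_k\le\delta+1-y_i$. In both cases $v_ky_k\le Cn^3R$. Hence
$$
y_j\ge v_jy_j=\ip{v,y}-\sum_{k\in S}v_ky_k\ge1-Cn^4R.
$$
Since $\ip{V|_S,y}+V_jy_j=\ip{V,y}\le1$, we conclude that $V_j\le V_jy_j+(1-y_j)\le Cn^4R$.

Now let $j\in I(\sigma)$. Lemma \ref{lm:functionals}(i) with $S=[n]$ gives $y\in K^\circ\cap\R^n_+$ with
$$(1-\ip{V,y})+(1-y_j)\le CnR.$$
If $k\ne j$ is not adjacent to $j$, then $y_k\le\delta+1-y_j\le CnR$. If $k$ is adjacent to $j$, then $k\notin I(\sigma)$, so $V_k\le Cn^4R$ by the first part. Thus $V_j\ge\ip{V,y}-Cn^5R$, and \eqref{eq:coordinates} follows.
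\end{proof}

Assume that $\eps\le10^{-3}n^{-4}$. Take $G$ and $\delta$ from Lemma \ref{lm:graph}, and let $H=H(G)$, with support function $h_H$. The polytope $H$ has deficit zero and satisfies \eqref{eq:pairs} with $\delta=0$. Let $\bar a(S)$ be the points $a(S)$ computed for $H$, and put $\bar Y=\sum_k\xi_k\bar a(S_k)$, with the same $\sigma$ and $\xi_k$ as in $Y$. Lemma \ref{lm:greedy} and the dual of Lemma \ref{lm:identity}, applied to $H$, show that $\bar Y$ has density proportional to $e^{-h_H}$ on $\R^n_+$ and that, almost surely,
\begin{equation}\label{eq:model}
h_H(\bar Y)=\sum_k\xi_k,\qquad\nabla h_H(\bar Y)=\one_{I(\sigma)}.
\end{equation}

Next we compare $Y$ with $\bar Y$. Apply the dual of Lemma \ref{lm:greedy} to $K\cap\R^S$ and the subgraph induced on $S$. Together with \eqref{eq:mean} and Lemma \ref{lm:identity}(i), it gives
$$
\|a(S)-\E\one_{Q_S}\|_1\le Cn^6(\delta+n^2\eps_S),
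$$
where $Q_S$ is the greedy clique of a random ordering of $S$. The same estimate for $H$ says that $\bar a(S)=\E\one_{Q_S}$. Put
$$
\Delta(S)=\|a(S)-\bar a(S)\|_1,\qquad D=\sum_k\xi_k\Delta(S_k).
$$
By the triangle inequality and Lemma \ref{lm:identity}(ii),
\begin{equation}\label{eq:D}
\|Y-\bar Y\|_*\le D,\qquad\E D=\sum_k\E\Delta(S_k)\le Cn^9\eps.
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{th:vol}]
The statement is trivial if $n=1$ or if $n^9\eps$ exceeds a fixed positive constant. So we may assume that $n^9\eps$ is small and use the polytope $H$ constructed above. By \eqref{eq:model} and \eqref{eq:D},
$$
\|\bar Y\|_*\le\|Y\|_*+D\le\sum_k\xi_k+D=h_H(\bar Y)+D.
$$
The norm with unit ball $K^\circ\cap H^\circ$ is $\max(\|\cdot\|_*,h_H)$. Therefore
$$
\frac{|K^\circ\cap H^\circ|}{|H^\circ|}=\E\exp\big(h_H(\bar Y)-\max(\|\bar Y\|_*,h_H(\bar Y))\big)\ge\E e^{-D}\ge1-Cn^9\eps.
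$$
Dually, $|K\cap H|\ge(1-Cn^9\eps)|H|$. Also
$$|K|=(1+\eps)\frac{|H||H^\circ|}{|K^\circ|}\le(1+Cn^9\eps)|H|.$$
Hence $|K\triangle H|=|K|+|H|-2|K\cap H|\le Cn^9\eps|H|$. The estimate for the polars is the dual statement.
\end{proof}

\section{The optimal constant for the Banach-Mazur distance}

Let $G$ be a cograph on $[n]$ with a fixed tree. For a maximal independent set $I$, put $p_I=\Prob(I(\sigma)=I)$. If $I$ meets a node $N$, then $I\cap N$ is a maximal independent set of the subgraph induced on $N$. We call a node $T$ a {\it triple of $I$} if $|T|=3$ and $|T\cap I|=1$. The element of $T\cap I$ is its {\it center}, and it is adjacent to the other two elements. Let $r(I)$ be the number of triples of $I$. For a maximal clique $Q$ we define $r(Q)$ by passing to the complement.

Distinct nodes of size three are disjoint. A triple of $I$ induces a connected subgraph of $G$, whereas a triple of $Q$ induces a subgraph with an isolated vertex. Hence
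\begin{equation}\label{eq:both}
r(I)+r(Q)\le n/3.
\end{equation}
The next lemma explains the appearance of $M_n$, and shows that $p_I$ can be close to $1/M_n$ only if the triples of $I$ cover almost all vertices.

\begin{lemma}\label{lm:rare}
For every maximal independent set $I$, with $r=r(I)$,
$$
\frac1{p_I}\le M_n\qquad\text{and}\qquad\frac1{p_I}\le3^r\,2^{(n-3r)/2}=3^{n/3}\Big(\frac89\Big)^{(n-3r)/6}.
$$
\end{lemma}

\begin{proof}
We use induction on $n$, noting that the second bound increases with $r$. If $|I|=1$, then the element of $I$ is adjacent to all other vertices, so $1/p_I=n$. We have $n\le M_n$, and $n\le2^{n/2}$ unless $n=3$, in which case $r=1$.

Let $|I|\ge2$. If the root is a union node, then $p_I$ is the product of the corresponding probabilities for its children. Both bounds follow, because $M_kM_{n-k}\le M_n$.

If the root is a join node, then $I$ lies in one child, of size $m\ge2$. We have $p_I=(m/n)p'_I$, where $p'_I$ is computed in that child. Adding $n-m$ to one factor in a product which attains $M_m$ shows that $(n/m)M_m\le M_n$. This gives the first bound. If $m\ge3$, the second one follows from $n/m\le1+(n-m)/3\le2^{(n-m)/2}$. If $m=2$, then $p'_I=1$ and $1/p_I=n/2\le2^{n/2}$.
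\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:BM}: the upper bound]
We may assume that $n\ge2$ and $B_1^n\subset K\subset B_\infty^n$. If $\eps>10^{-3}n^{-4}$, then $\dBM(K,B_\infty^n)\le n\le1+10^3n^5\eps$, which is enough. Otherwise take $G$ and $H$ as in Section 2. For maximal independent sets $I$ and maximal cliques $Q$, put
$$
\alpha_I=\|\one_I\|-1\ge0,\qquad\beta_Q=\|\one_Q\|_*-1\ge0,
$$
and let $\alpha$ and $\beta$ be the largest of these numbers, respectively. Then $H\subset(1+\alpha)K$ and $K\subset(1+\beta)H$. Since $1+\alpha\le n$,
\begin{equation}\label{eq:distance}
\dBM(K,H)\le(1+\alpha)(1+\beta)\le1+\alpha+n\beta.
\end{equation}
As $V\in K$, Lemma \ref{lm:greedy} and its dual give
\begin{equation}\label{eq:average}
\E\,\alpha_{I(\sigma)}\le Cn^8\eps,\qquad\E\,\beta_{Q(\sigma)}\le Cn^8\eps.
\end{equation}
By Lemma \ref{lm:rare}, this already yields $\dBM(K,H)\le1+Cn^9M_n\eps$. So we may assume that $n$ is larger than any given absolute constant.

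Put $s=10^{-5}n$, and call $I$ {\it rich} if $r(I)\ge(\frac13-10^{-3})n$. Rich cliques are defined in the same way. If $I$ is not rich, then \eqref{eq:average} and Lemma \ref{lm:rare} give
\begin{equation}\label{eq:poor}
\alpha_I\le Cn^8\,3^{n/3}(8/9)^{n/2000}\,\eps\le e^{-5s}M_n\eps.
\end{equation}
By \eqref{eq:both}, there cannot be both a rich independent set and a rich clique. Replacing $K$ by $K^\circ$ if necessary, we assume that no clique is rich. Then the dual of \eqref{eq:poor} gives
\begin{equation}\label{eq:beta}
\beta\le e^{-5s}M_n\eps.
\end{equation}
In view of \eqref{eq:distance}, it remains to show that every rich $I$ satisfies
\begin{equation}\label{eq:goal}
\alpha_I\le(1+Ce^{-s/2})M_n\eps.
\end{equation}

Fix such a set $I$. Write $r=r(I)$, and let $F$ be the event $\{I(\sigma)=I\}$. Choose $w\in K^\circ\cap\R^I_+$ with $\ip{w,\one_I}=1+\alpha_I$. We shall use two consequences of \eqref{eq:greedy}. First, on $F$ the center of each triple of $I$ is its earliest element. Second, permuting the elements inside some of the triples does not change $I(\sigma)$ outside those triples.

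\medskip
\noindent{\bf CASE I:} $\alpha_I>1$. Let $J$ consist of the $\lfloor r/4\rfloor$ centers $i$ with the smallest values of $w_i$. Apply cyclic permutations, independently, inside the triples with centers in $J$. The images of $F$ are $3^{|J|}$ disjoint events, each of probability $p_I$. On all of them $I(\sigma)\supset I\setminus J$, and hence
$$
\alpha_{I(\sigma)}\ge\ip{w,\one_{I\setminus J}}-1\ge\tfrac34(1+\alpha_I)-1\ge\tfrac12\alpha_I.
$$
By \eqref{eq:average} and Lemma \ref{lm:rare}, $\alpha_I\le Cn^83^{-|J|}M_n\eps\le M_n\eps$.

\medskip
\noindent{\bf CASE II:} $\alpha_I\le1$. We first show that the error $D$ is negligible on most of $F$. Call a set $S$ {\it good} if at least $r/8$ triples of $I$ are either contained in $S$ or disjoint from $S$. Let $\Omega$ be the event that $S_1,\dots,S_n$ are all good.

If $S$ is good and $|S|=k$, then permutations inside those triples preserve the event $\{S_k=S\}$. So $\Prob(F\mid S_k=S)\le3^{-r/8}$. The variables $\xi_k$ are independent of $\sigma$, and \eqref{eq:D} gives
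\begin{equation}\label{eq:smallD}
\E[D;F\cap\Omega]\le3^{-r/8}\sum_k\E\Delta(S_k)\le e^{-2s}\eps.
\end{equation}
Here $\E[\,\cdot\,;A]$ denotes the integral over an event $A$.

To estimate the probability of $\Omega^c$, form a random set by keeping each element of $[n]$ independently with probability $k/n$. Each triple is contained in this set or disjoint from it with probability at least $1/4$, independently of the other triples. By Hoeffding's inequality, the set fails to be good with probability at most $e^{-r/32}$. It has size $k$ with probability at least $1/(n+1)$, and given this it has the law of $S_k$. Thus $\Prob(\Omega^c)\le n(n+1)e^{-r/32}$. The event $\Omega^c$ is invariant under permutations inside all $r$ triples, so $\Prob(F\cap\Omega^c)\le3^{-r}\Prob(\Omega^c)$. Since $p_I\ge3^{-n/3}$ and $I$ is rich,
\begin{equation}\label{eq:bad}
\Prob(\Omega^c\mid F)\le3^{n/1000}\,n(n+1)\,e^{-r/32}\le e^{-2s}.
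\end{equation}

Now we compute the main term. By \eqref{eq:model}, conditionally on $F$ the vector $\bar Y$ has density proportional to $e^{-\ip{y,\one_I}}$ on the closed convex cone
$$
\Gamma=\{y\in\R^n_+:h_H(y)=\ip{y,\one_I}\}.
$$
The vector $u=w/(1+\alpha_I)$ lies in $\R^I_+\subset\Gamma$ and satisfies $\ip{u,\one_I}=1$. On $F$, let $t$ be the largest number such that $\bar Y-tu\in\Gamma$. For $\lambda\ge0$,
$$
\Prob(t\ge\lambda\mid F)=\Prob(\bar Y\in\lambda u+\Gamma\mid F)=e^{-\lambda}.
$$
Put $\theta=\alpha_I/(1+\alpha_I)\le1/2$. Then $\|u\|_*\le1-\theta$, and $\|\cdot\|_*\le(1+\beta)h_H$. So on $F$ we have
$$
\|\bar Y\|_*\le(1+\beta)\Big(\sum_k\xi_k-t\Big)+(1-\theta)t\le(1+\beta)\sum_k\xi_k-\theta t.
$$
By \eqref{eq:D}, the nonnegative variable $g=\sum_k\xi_k-\|Y\|_*$ therefore satisfies $g\ge\theta t-D-\beta\sum_k\xi_k$ on $F$. Using $e^{-x}\ge1-x$, we deduce that on $F$
\begin{equation}\label{eq:pointwise}
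e^g-1\ge\Phi-e^s\Big(D+\beta\sum_k\xi_k\Big),\qquad\text{where }\ \Phi=e^{\theta\min(t,s)}-1.
\end{equation}
We have $0\le\Phi\le\theta(e^s-1)\le\alpha_Ie^s$ and
$$
\E(\Phi\mid F)=\int_0^s\theta e^{-(1-\theta)\lambda}\,d\lambda=\alpha_I\big(1-e^{-(1-\theta)s}\big)\ge\alpha_I(1-e^{-s/2}).
$$
The dual of Lemma \ref{lm:identity} states that $\eps=\E(e^g-1)$. Restrict this expectation to $F\cap\Omega$, and use \eqref{eq:smallD}, \eqref{eq:bad} and \eqref{eq:pointwise}. We obtain
$$
\eps\ge p_I\alpha_I\big(1-e^{-s/2}-e^{-s}\big)-e^{-s}\eps-ne^s\beta\,p_I.
$$
Together with $1/p_I\le M_n$ and \eqref{eq:beta}, this gives
$$
\big(1-2e^{-s/2}\big)\,\alpha_I\le\big(1+e^{-s}+ne^{-4s}\big)M_n\eps,
$$
which proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:BM}: the lower bound]
For $n\ge4$, write $n=n_1+\dots+n_m$ with $n_k\in\{2,3\}$, $m\ge2$ and $n_1\cdots n_m=M_n$. Let $H=B_1^{n_1}\times\dots\times B_1^{n_m}$, and let $I$ contain one coordinate from each factor. For small $\tau>0$ consider the unconditional body
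$$
K_\tau=\Big\{x\in H:(1+\tau)\sum_{i\in I}|x_i|\le m\Big\},\qquad K_\tau\subset H\subset(1+\tau)K_\tau.
$$
In what follows $n$ is fixed and $\tau\to0$.

The polytope $H^\circ$ has $2^mM_n$ facets, and its symmetries permute them transitively. For each of the $2^m$ vertices $v=\sum_{i\in I}\pm e_i$ of $H$, the point $v/m$ lies in the relative interior of the facet of $H^\circ$ dual to $v$. So, for small $\tau$, the body $K_\tau^\circ$ is obtained from $H^\circ$ by attaching a pyramid with apex $(1+\tau)v/m$ to each of these facets. Each pyramid has volume $\tau|H^\circ|/(2^mM_n)$. Since $|K_\tau|\le|H|$,
\begin{equation}\label{eq:example}
\eps(K_\tau)\le\tau/M_n.
\end{equation}

Up to linear equivalence there are finitely many Hanner polytopes in $\R^n$, so $H$ is a closest one to $K_\tau$ when $\tau$ is small. Put $d=\dBM(K_\tau,H)\le1+\tau$, and choose $T$ with $H\subset TK_\tau\subset dH$. Then $H\subset TH\subset(1+\tau)^2H$. By compactness, after composing $T$ with a linear symmetry of $H$, we may assume that $T\to{\rm Id}$.

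In fact $T={\rm Id}+O(\tau)$. To see this, let $v$ be a vertex of $H$, and let $y^1,\dots,y^l$ be the vertices of $H^\circ$ with $\ip{y^k,v}=1$. They span $\R^n$, and $\ip{y^k,Tv-v}\le3\tau$ for each $k$. The functional $\sum_ky^k$ attains its maximum on $H$ only at $v$. Hence, for $T$ close to the identity, it attains its maximum on $TH$ at $Tv$. As $v\in TH$, we get $\sum_k\ip{y^k,Tv-v}\ge0$. It follows that $Tv-v=O(\tau)$ for every vertex $v$, as claimed.

Since $e_i\in K_\tau$, the diagonal entries of $T$ satisfy $T_{ii}\le d$. Thus
$$(T^{-1})_{ii}=2-T_{ii}+O(\tau^2)\ge2-d-O(\tau^2).$$
On the other hand, $T^{-1}H\subset K_\tau$ gives $(1+\tau)\ip{v,T^{-1}v}\le m$ for all $v=\sum_{i\in I}\pm e_i$. Averaging over the signs, we find
$$
\frac1{1+\tau}\ge\frac1m\sum_{i\in I}(T^{-1})_{ii}\ge2-d-O(\tau^2).
$$
So $d\ge1+\tau-O(\tau^2)$. Comparing this with \eqref{eq:example} and letting $\tau\to0$, we see that \eqref{eq:KZ} fails whenever $c(n)<M_n$.
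\end{proof}

\end{document}
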